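# On quantizable odd quasi- and pseudo-Lie bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin, Merkulov and Willwacher resolved the properad of quantizable odd Lie bialgebras by a complex of directed graphs without sources and sinks. We determine all the ways of admitting stable sources and sinks for which this complex remains a resolution. There are exactly sixteen, and the original one is the smallest. They include minimal resolutions of the properads of quantizable odd quasi- and pseudo-Lie bialgebras. We also extend the original theorem to families with any number of parameters, and prove that the properads of involutive quasi- and pseudo-Lie bialgebras are Koszul.

## 1. Introduction

### 1.1. Quantizable odd Lie bialgebras

An odd Lie bialgebra [Me] is a graded vector space $V$ with a Lie bracket $\mu:\wedge^2V\to V$ of degree $0$ and a Lie cobracket $\delta:V\to\odot^2V$ of degree $1$ which is a 1-cocycle for $\mu$. Khoroshkin, Merkulov and Willwacher [KMW] call it *quantizable* if the genus two operation
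$$\theta:=\mu(\mu\otimes 1)(1\otimes\delta)\delta$$
vanishes. Their main theorem gives a minimal resolution of the corresponding properad. The generators are indexed by *types* $(m,n,a)\ne(1,1,0)$, with $m\geq1$ outputs, $n\geq 1$ inputs and *weight* $a\geq0$. A representation in a complex $V$ is a polyvector field on $V^*$,
$$\pi=\sum\hbar^a\pi^m_n(a),\qquad \pi^m_n(a)\in \mathrm{Hom}(\wedge^nV,\odot^mV),$$
which solves the Maurer–Cartan equation of the Kontsevich–Shoikhet $L_\infty$ structure [Sh]:
$$d_V\pi+\tfrac12[\pi,\pi]_2+\tfrac{\hbar}{4!}[\pi,\pi,\pi,\pi]_4+\dots=0. \tag{1}$$

The restriction $m,n\geq1$ means that $\pi$ vanishes at the origin and has no curvature term. It is also imposed in the even case, which was settled by Campos, Merkulov and Willwacher [CMW]. In the absence of $\hbar$, dropping it leads to Drinfeld's quasi-Lie bialgebras [D] and to pseudo-Lie bialgebras. Their resolutions are due to Granåker [G]; see also [F, Kh2].

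We know of no such result in the presence of relations of positive genus. The recent Koszulness criterion of [Kh1] assumes genus zero relations and $m,n\ge1$, and that paper lists [KMW] as the only known minimal model of a non-Koszul properad.

### 1.2. Sources and sinks

Call a type $(m,n,a)$ with $m+n\geq1$ *stable* if $m+n+2a\geq3$. Equality holds for six types:
$$\mu=(1,2,0),\quad \delta=(2,1,0),\quad \phi=(3,0,0),\quad \eta=(0,3,0),\quad c=(1,0,1),\quad \varepsilon=(0,1,1).$$
For $T\subseteq\{\phi,\eta,c,\varepsilon\}$, let $\mathcal Lieb^\diamond_T$ be the properad generated by $\mu$, $\delta$ and the elements of $T$, with relations
$$[\pi_0,\pi_0]_2=0,\qquad [\pi_0,\pi_1]_2+\tfrac1{4!}[\pi_0,\pi_0,\pi_0,\pi_0]_4=0. \tag{2}$$
Here $\pi_0=\phi+\delta+\mu+\eta$ and $\pi_1=c+\varepsilon$, and those of $\phi,\eta,c,\varepsilon$ which are not in $T$ are set to zero. For example:

- $T=\emptyset$ gives quantizable odd Lie bialgebras.
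- $T=\{\phi\}$ and $T=\{\phi,\eta\}$ give what we call *quantizable odd quasi-* and *pseudo-Lie bialgebras*.
- $T=\{c\}$ gives odd Lie bialgebras in which $\theta$ is the inner derivation by a given $\delta$-closed element.

The Main Theorem (§2.3) gives a minimal resolution of each of these sixteen properads. It also shows that no other enlargement of the complex of [KMW] by stable types is a resolution. In §3 we extend the theorem of [KMW] to families, and in §5 we treat the even case.

The proof cuts graphs into pieces with at most one sink, in the spirit of the decompositions of acyclic orientations in [GZ]. The cut edges become parameters, which is why families are needed. For a piece with one sink, the only possible higher homology is the kernel of a certain genus one operation $\kappa$. The key point is that this kernel vanishes (§3.4).

In §§3.2–3.3 and the Appendix we adapt three known devices to families: the path filtration of Kontsevich and Markl–Voronov [MaVo], the reduction to free algebras from [CMW], and the cubic relation and monomial order from [KMW]. We do not use the main theorems of [KMW] and [CMW]. They are recovered as the cases $T=\emptyset$.

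### 1.3. Some notation

The ground field $\mathbb K$ has characteristic zero, and $[p]=\{1,\dots,p\}$. Graphs are directed and have no directed cycles. A *source* is a vertex without incoming edges and input legs. A *sink* is a vertex without outgoing edges and output legs. Our conventions differ from those of [KMW] by the shift of $V$ which puts the bracket in degree $0$.

All properads, including endomorphism properads, are taken in biarities $(m,n)\neq(0,0)$. Operations without legs cannot be composed with anything, and omitting them amounts to reading (1) modulo constants. We make no claim about them. They can arise only if $T$ contains both a source and a sink.

## 2. Sixteen minimal resolutions

### 2.1. Kontsevich–Shoikhet elements

Let $\mathsf{fGC}^{or}_2$ be the Lie algebra of connected graphs without legs and with odd edges [W]. Graphs with multiple edges vanish in it. Let $\gamma$ be the graph with edges
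$$1\to2,\quad 1\to3,\quad 2\to3,\quad 2\to4,\quad 3\to4 .$$
By a *Kontsevich–Shoikhet element* we mean a Maurer–Cartan element
$$\Upsilon=\Upsilon_2+\hbar\Upsilon_4+\hbar^2\Upsilon_6+\cdots$$
in which $\Upsilon_2$ is the single edge, $\Upsilon_{2j+2}$ consists of graphs with $2j+2$ vertices and $4j+1$ edges, and $\gamma$ has a non-zero coefficient in $\Upsilon_4$. Such elements exist ([Sh], [W], [KMW, §3.1]), and we fix one. Reversing all arrows turns it into another such element.

Every graph in $\Upsilon_4$ is a complete graph with one edge removed. This implies:

$(*)$ *Each graph in $\Upsilon_4$ has two bivalent vertices. If one of them is a source and the other a sink, the graph is $\gamma$.*

### 2.2. From Kontsevich–Shoikhet elements to dg properads

Let $\mathcal F$ be the free properad with one generating corolla of each type $(m,n,a)$ with $m+n\geq1$. This corolla has degree $2-n$, and is symmetric in outputs and skew in inputs.

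The differential $d$ replaces a corolla by $\sum_j\Upsilon_{2j+2}$. The legs are attached to the new vertices, and the weight $a-j$ is distributed among them, in all possible ways. This is the formula of [KMW, §3.2], with no restriction on $m$ and $n$. Applying it twice substitutes $\frac12[\Upsilon,\Upsilon]=0$, so $d^2=0$. We write $d_0$ for the part of $d$ coming from $\Upsilon_2$.

Signs are fixed by an ordering of the edges and input legs, with new edges placed first. Changing the parity assigned to labelled legs therefore only shifts degrees and twists by a sign character. We suppress such shifts and twists when we cut edges or reverse arrows.

Define the *level* and the *size* of a vertex by
$$\mathrm{lev}(m,n,a)=m+n+2a-3,\qquad \mathrm{size}(m,n,a)=m+n+4a-2,$$
and extend both additively to graphs. Counting half-edges in $\Upsilon_{2j+2}$ shows that $d$ lowers the level by one and preserves the size. Stable vertices have level $\geq0$ and size $\geq1$. Hence the graph complexes we study are finite-dimensional once the legs and the size are fixed, and all filtrations below are finite on these pieces.

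We grade homology by level, and call a complex *pure* if its homology lies in level $0$. Purity passes to tensor products, direct summands and coinvariants of finite groups. A filtered complex is pure if its associated graded is pure.

Let $X_\emptyset$ be the set of stable types with $m,n\geq1$. A set $X\supseteq X_\emptyset$ of stable types is *admissible* if the corollas of types outside $X$ generate a $d$-stable ideal. The quotient of $\mathcal F$ by this ideal is denoted by $\mathcal Holieb^\diamond_X$. It is freely generated by the types in $X$, and its differential is decomposable.

For $T\subseteq\{\phi,\eta,c,\varepsilon\}$, define $X_T$ by adding to $X_\emptyset$:

- all stable source types except $c$, if $\phi\in T$;
- all source types of positive weight, if $c\in T$;
- all stable sink types except $\varepsilon$, if $\eta\in T$;
- all sink types of positive weight, if $\varepsilon\in T$.

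**2.2.1. Lemma.** *The set $X_T$ is admissible, and $H_0(\mathcal Holieb^\diamond_{X_T})=\mathcal Lieb^\diamond_T$.*

*Proof.* Since $d$ lowers the level, the unstable corollas generate a $d$-stable ideal, and this ideal contains $dc$ and $d\varepsilon$. Every term in the differential of a source contains a source of no greater weight. So all sources generate a $d$-stable ideal, and so do the sources of weight zero. The same holds for sinks. This proves admissibility.

The generators of level $0$ are $\mu$, $\delta$ and the elements of $T$. The types of level $1$ have $(m+n,a)=(4,0)$ or $(2,1)$, and their differentials are the components of (2). ∎

### 2.3. Main Theorem

*Let $X$ be an admissible set. The projection $\mathcal Holieb^\diamond_X\to H_0(\mathcal Holieb^\diamond_X)$ is a quasi-isomorphism if and only if $X=X_T$ for some $T\subseteq\{\phi,\eta,c,\varepsilon\}$. In particular, $\mathcal Holieb^\diamond_{X_T}$ is a minimal resolution of $\mathcal Lieb^\diamond_T$ for each of the sixteen sets $T$.*

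The case $X=X_\emptyset$ is the main theorem of [KMW]. For the largest $T$, all stable types are allowed in (1). The proof is given in §4.

## 3. Families of quantizable odd Lie bialgebras

### 3.1. A resolution with parameters

In this section we work with props, so graphs may be disconnected and may contain identity strands. This does not affect purity.

Fix $k\geq0$. Let $\mathcal H_k$ be freely generated by corollas of types $(m,n,\alpha)\neq(1,1,0)$, where $m,n\geq1$ and $\alpha=(\alpha_0,\dots,\alpha_k)\in\mathbb N^{k+1}$. Here $\alpha_0$ is the weight, and $\alpha_1,\dots,\alpha_k$ are the exponents of $k$ further even parameters. The differential is defined as in §2.2, with each exponent distributed among the new vertices. Terms containing a source, a sink or a vertex $(1,1,0)$ are dropped. In the level and the size, each unit of $\alpha_1,\dots,\alpha_k$ counts as a leg.

Let $D_j$ be the corolla with $m=n=1$ for which $\alpha$ is the $j$-th basis vector. Let $\mathcal P_k$ be the prop of odd Lie bialgebras with odd operators $D_0,\dots,D_k$ which are derivations of $\mu$, coderivations of $\delta$, and satisfy $D_iD_j+D_jD_i=0$ for all $i,j$.

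By $(*)$ we have $dD_0=\lambda\theta$ with $\lambda\neq0$. Hence $\mathcal L_k:=H_0(\mathcal H_k)$ governs quantizable odd Lie bialgebras with $k$ such operators $D_1,\dots,D_k$.

**3.1.1. Theorem.** *For every $k\geq0$ the projection $\mathcal H_k\to\mathcal L_k$ is a quasi-isomorphism.*

### 3.2. The path filtration

Let $\mathsf{Lie}$ and $\mathsf{coLie}$ be the props of Lie algebras and odd Lie coalgebras, generated by $\mu$ and $\delta$ respectively. Put $E=\Lambda(D_0,\dots,D_k)$.

**3.2.1. Lemma.** *The projection $(\mathcal H_k,d_0)\to(\mathcal P_k,0)$ is a quasi-isomorphism, and composition gives an isomorphism*
$$\bigoplus_N \mathsf{Lie}(m,N)\otimes_{\mathbb S_N}\big(E^{\otimes N}\otimes\mathsf{coLie}(N,n)\big)\ \cong\ \mathcal P_k(m,n). \tag{3}$$

*Proof.* Put $|\alpha|=\alpha_0+\dots+\alpha_k$. Call the sum of $m+n+|\alpha|-3$ over all vertices the *excess* of a graph. Then $d_0$ lowers the excess by one, and the homology in excess zero is $\mathcal P_k$.

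Call a vertex *operadic* if $m=1$, and *cooperadic* if $n=1$ and $\alpha=0$. No vertex is both. Call an edge $v\to w$ *light* if $v$ is operadic or $w$ is cooperadic.

Filter by the number of directed paths which end at an output leg and start at an input leg or at a vertex. Paths starting at a vertex are counted $|\alpha|$ times. Splitting a vertex into an edge $e:v\to w$ lowers this number by $AB$. Here $A$ counts the ways to reach or start at $w$ without using $e$, and $B$ counts the ways to continue from $v$ without using $e$. We have $AB=0$ exactly when $e$ is light, so the graded differential creates only light edges.

A light edge is the only directed path between its ends, and contracting it does not change which other edges are light. The graded complex therefore splits over the graphs without light edges. Up to coinvariants by automorphisms, each summand is a tensor product over vertices of complexes $C(m,n,\alpha)$ of trees with only light edges. There are three cases.

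*The vertex is cooperadic.* Then $C(m,1,0)$ is the Koszul resolution of $\mathsf{coLie}(m,1)$.

*The vertex is operadic.* Consider the operad of Lie algebras with anticommuting odd derivations $D_0,\dots,D_k$. It is obtained from the Koszul operads $\mathsf{Lie}$ and $E$ by a distributive law, and is therefore Koszul [LV, §8.6]. Its components are $\mathsf{Lie}(1,n)\otimes E^{\otimes n}$. Its Koszul dual governs commutative algebras over a polynomial ring in $k+1$ variables, so its Koszul resolution is $\bigoplus_\alpha C(1,n,\alpha)$.

*The vertex is neither.* In a tree with only light edges, successors of non-operadic vertices are cooperadic, and predecessors of non-cooperadic vertices are operadic. So the tree has a unique centre. This is either a vertex of neither kind, or an edge from an operadic vertex to a cooperadic one. Filter by the number of non-central edges. The graded differential splits the central vertex into the central edge, which is a bijection between the two kinds of trees. Thus $C(m,n,\alpha)$ is acyclic.

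The surviving graphs have only operadic and cooperadic vertices, and all their edges go from the latter to the former. So the graded homology lies in excess zero and equals the left side of (3). Both statements follow. ∎

### 3.3. Proof of Theorem 3.1.1

Filter $\mathcal H_k$ by total weight. By Lemma 3.2.1, the first page is $\mathcal P_k$ with the differential $D_0\mapsto\lambda\theta$. It suffices to show that this complex is pure.

For $K\subseteq[k]$ write $D_K$ for the ordered product of the $D_j$ with $j\in K$. In terms of (3), the differential replaces $D_KD_0$ on one of the $N$ middle strands by $\pm\lambda D_K\theta$. One then moves $D_K$ through the two brackets of $\theta$ by the Leibniz rule. The brackets are absorbed in $\mathsf{Lie}$ and the cobrackets in $\mathsf{coLie}$.

Let $\mathsf{coAss}$ be generated by a coproduct $\Delta$ of degree $1$ with $(\Delta\otimes1+1\otimes\Delta)\Delta=0$. Map $\mathsf{coLie}$ to it by $\delta\mapsto\Delta+\Delta^{op}$. The Poincaré–Birkhoff–Witt isomorphism $\mathcal Ass\cong\mathcal Com\circ\mathcal Lie$ respects right $\mathcal Lie$-modules. Hence our map has a retraction which commutes with permuting outputs and with applying $\delta$ to an output. So $\mathcal P_k(m,n)$ is a direct summand of the complex $\mathcal W(m,n)$ obtained by replacing $\mathsf{coLie}$ with $\mathsf{coAss}$ in (3).

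Put $\Delta^{(1)}=1$ and $\Delta^{(p+1)}=(\Delta\otimes1^{\otimes(p-1)})\Delta^{(p)}$. Then $\mathsf{coAss}(N,n)$ is the free $\mathbb S_N$-module on the operations $\Delta^{(N_1)}\otimes\dots\otimes\Delta^{(N_n)}$ with $\sum N_i=N$. Applying the even operation $\Delta^{(3)}$ to any output of $\Delta^{(p)}$ gives $\Delta^{(p+2)}$.

Name the outputs of $\Delta^{(3)}$ by $x_1,x_2,x_3$. Then
$$(1\otimes\delta)\delta=-x_1\otimes(x_2\otimes x_3+x_3\otimes x_2)+x_3\otimes(x_1\otimes x_2+x_2\otimes x_1).$$
The Jacobi identity gives, as in [KMW],
$$\theta=-[[x_1,x_2],x_3]-2[[x_1,x_3],x_2]-[[x_2,x_3],x_1]=-3[[x_1,x_3],x_2].$$

Given positive integers $\mathbf N=(N_1,\dots,N_n)$ with sum $N$, divide $[N]$ into consecutive blocks of these lengths. Let $\mathfrak L_{\mathbf N}$ be the free graded Lie algebra on the following letters, where $K\subseteq[k]$:

- $D_Kx_i$, of level $0$, for $i\in[N]$;
- $D_Ku_i$, of level $1$, whenever $i,i+1,i+2$ lie in one block.

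The $x_i$ are even and the $u_i$ are odd. Set
$$d(D_Ku_i)=(-1)^{|K|}D_K[[x_i,x_{i+2}],x_{i+1}], \tag{4}$$
where the $D_j$ act as odd derivations. We regard $D_Ku_i$ as containing the three indices $i,i+1,i+2$.

Number the middle strands of an element of $\mathcal W(m,n)$ in order, giving three consecutive indices to each strand which carries $D_0$. After rescaling the $u_i$, this identifies $\mathcal W(m,n)$ with the part of $\bigoplus_{\mathbf N}\mathfrak L_{\mathbf N}^{\otimes m}$ in which every index occurs exactly once. By Lemma A.1 in the Appendix, each $\mathfrak L_{\mathbf N}$ is pure. Hence so are $\mathcal W$, $\mathcal P_k$ and $\mathcal H_k$. ∎

We record a consequence of the proof. Let $\mathfrak F_{\mathbf N}$ be the free Lie algebra on the $D_Kx_i$, and let $\mathfrak I_{\mathbf N}$ be its ideal generated by the elements (4). An operation $f\in\mathcal P_k(m,n)$ of weight zero has components $f_{\mathbf N}\in\mathfrak F_{\mathbf N}^{\otimes m}$. Since $\mathcal P_k$ is a direct summand of $\mathcal W$,
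$$f=0\ \text{ in }\mathcal L_k\iff f_{\mathbf N}=0\ \text{ in }(\mathfrak F_{\mathbf N}/\mathfrak I_{\mathbf N})^{\otimes m}\ \text{ for all }\mathbf N. \tag{5}$$

### 3.4. An injectivity property

Consider the operation with one input and two skew outputs
$$\kappa:=(1-(12))(\mu\otimes1)(1\otimes\delta)\delta .$$
It satisfies $\mu\kappa=2\theta$, so $\mu\kappa=0$ in $\mathcal L_k$.

**3.4.1. Proposition.** *The map $\mathcal L_k(1,n)\to\mathcal L_k(2,n)$, $f\mapsto\kappa f$, is injective.*

*Proof.* Lift $f$ to an element of $\mathcal P_k$ of weight zero. Fix $\mathbf N$ with sum $N$, and put $\mathbf N^+=(N_1,\dots,N_{n-1},N_n+2)$. We shall recover $f_{\mathbf N}$ from $(\kappa f)_{\mathbf N^+}$. Both depend only on the part of $f$ with $N-n$ cobrackets, so we assume that $f$ equals this part.

*Step 1: a test bialgebra.* Let $C$ be the free $\Lambda(D_1,\dots,D_k)$-module on symbols $e_{ij}$ of degree $1-(j-i)$, for $0\leq i<j\leq N+2$. Put $x_j=e_{j-1,j}$ and
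$$\Delta e_{il}=\sum_{i<j<l}(-1)^{j-i-1}e_{ij}\otimes e_{jl}.$$
Extend $\Delta$ to $C$ so that the $D_j$ are coderivations. Then $(\Delta\otimes1+1\otimes\Delta)\Delta=0$.

Let $W$ be the free Lie algebra on $C$. Extend $\delta=\Delta+\Delta^{op}$ to $W$ as a 1-cocycle, and the $D_j$ as derivations. The defects of the co-Jacobi and coderivation identities are cocycles which vanish on $C$, so they are zero. Thus the weight zero part of $\mathcal P_k$ acts on $W$.

Let $b_1,\dots,b_n$ be the symbols $e_{ij}$ corresponding to the blocks of $\mathbf N$. So $b_n=e_{h,N}$ for some $h<N$. The element $\Delta^{(p)}e_{ij}$ equals $\pm x_{i+1}\otimes\dots\otimes x_j$ for $p=j-i$, and vanishes for larger $p$. Hence, with $w:=f(b_1,\dots,b_{n-1},e_{h,N+2})$,
$$f(b_1,\dots,b_n)=\pm f_{\mathbf N},\qquad \kappa(w)=\pm(\kappa f)_{\mathbf N^+}.$$

*Step 2: removing the index $N+1$.* Let $\rho,\rho':W\to\mathbb K$ be the coefficients of $x_{N+1}$ and $x_{N+2}$. They vanish on $[W,W]$ and on the images of the $D_j$. Put
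$$\partial=(1\otimes\rho)\delta,\qquad \partial'=(1\otimes\rho')\delta.$$
These odd operators are derivations by the cocycle condition and coderivations by the co-Jacobi identity. They also anticommute with the $D_j$. So they commute with $f$ in the graded sense. Evaluating them on the arguments of $f$ gives
$$\partial w=0,\qquad \partial\partial'w=\pm f_{\mathbf N}.$$
By the first equality, the tensor
$$z:=(1\otimes\partial)\delta w=-(\partial\otimes1)\delta w$$
is skew. Since $\rho$ kills brackets, $(1\otimes\rho)\kappa(w)=\mu(z)$.

Each term of $\delta w$ contains $N+1$ generators whose intervals partition $[0,N+2]$, so exactly one has length two. On such generators $\partial$ is non-zero only if the interval is $[N-1,N+1]$ or $[N,N+2]$. It then produces a letter of index $N$ or $N+2$ respectively.

So $z$ is multilinear in the indices $1,\dots,N,N+2$, and in each of its multihomogeneous components the second factor contains $N$ or $N+2$. By skew symmetry, so does the first factor. Therefore *the indices $N$ and $N+2$ always lie in different factors of $z$.*

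*Step 3: removing the index $N+2$.* Let $\nu$ be the derivation of $\mathfrak F_{\mathbf N}$ which counts letters of index $N$. Define a Lie algebra homomorphism
$$\psi:\mathfrak F_{\mathbf N^+}\to\mathbb K\nu\ltimes\mathfrak F_{\mathbf N}$$
by fixing the letters of index $\leq N$, sending $x_{N+2}$ to $\nu$, and sending all other letters to zero. It kills every Lie monomial which contains the index $N+2$ but not $N$, except for $x_{N+2}$ itself.

By Step 2, the only part of $z$ which survives $\psi\otimes\psi$ is $x_{N+2}\otimes y-y\otimes x_{N+2}$, where $y=(\rho'\otimes1)z=\partial\partial'w$. Hence
$$(\psi\otimes\rho)\big((\kappa f)_{\mathbf N^+}\big)=\pm\psi\mu(z)=\pm2[\nu,y]=\pm2f_{\mathbf N}. \tag{6}$$

Every generator of $\mathfrak I_{\mathbf N^+}$ is either a generator of $\mathfrak I_{\mathbf N}$ or contains the index $N+1$. The ideal $\mathfrak I_{\mathbf N}$ is stable under $\nu$. So $\psi(\mathfrak I_{\mathbf N^+})\subseteq\mathfrak I_{\mathbf N}$. We also have $\rho(\mathfrak I_{\mathbf N^+})=0$.

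If $\kappa f=0$ in $\mathcal L_k$, then (5) and (6) give $f_{\mathbf N}\in\mathfrak I_{\mathbf N}$ for every $\mathbf N$. By (5) again, $f=0$ in $\mathcal L_k$. ∎

## 4. Proof of the Main Theorem

### 4.1. Graphs with one sink

Let $O,I,J$ be disjoint finite sets. Let $\mathsf S=\mathsf S(O,I;J)$ be spanned by the graphs with output legs $O$ and input legs $I\sqcup J$ such that:

(a) there is a sink $s$, and every vertex lies on a directed path from a leg in $I$ to $s$;

(b) all vertices other than $s$ are stable.

The graphs having a sink span a subcomplex of $\mathcal F$. Those among them which violate (a) or (b) span a smaller subcomplex, and $\mathsf S$ is the quotient.

Identify $J\sqcup O$ with $[k]$, and regard each of these legs as one unit of the corresponding parameter. Removing $s$ then gives
$$\mathsf S=\bigoplus_{p\geq1,\ a\geq0,\ K\subseteq J}s_{p,a,K}\otimes_{\mathbb S_p}\mathcal H_k(p,I)_{[k]\setminus K}. \tag{7}$$
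Here $s_{p,a,K}$ is a sink of weight $a$ which carries the legs $K$ and has $p$ further inputs. The subscript selects the part which is linear in each parameter from $[k]\setminus K$ and does not involve those from $K$.

Substitution into the sink has the form $s\otimes f\mapsto\sum s'\otimes gf$ with $g\in\mathcal H_k$, and it strictly lowers the size of the sink. By filtering by that size, we may replace $\mathcal H_k$ in (7) with any quasi-isomorphic quotient prop. The same applies to subcomplexes defined by the type of $s$, and to $d_0$ in place of $d$.

**4.1.1. Lemma.** *The homology of $\mathsf S$ lies in level $-2$.*

*Proof.* By filtering by total weight, we may replace $d$ with $d_0$. By Lemma 3.2.1 we may then replace $\mathcal H_k$ with $\mathcal P_k$. The differential now splits off from the sink a vertex $\mu$, $D_0$, or $D_j$ with $j\in K$. It preserves the number $N$ in (3).

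Suppose $N\geq2$, and filter by $a+|K|$. The graded differential only splits off $\mu$, and acts on the factor
$$\bigoplus_p \mathrm{sgn}_p\otimes_{\mathbb S_p}\mathsf{Lie}(p,N).$$
This is the multilinear part of the Chevalley–Eilenberg chain complex of the free Lie algebra on $N$ letters, and is acyclic.

For $N=1$ we have $p=|I|=1$. The complex is spanned by the elements $s_{1,a,K}\otimes D_0^{\,i}D_{[k]\setminus K}$ with $i\in\{0,1\}$. It is the tensor product of an acyclic two-term complex for each $j\in J$ with the complex $(a,0)\mapsto(a-1,1)$ on pairs $(a,i)$. So the only possible class is $s_{1,0,\emptyset}\otimes D_{[k]}$, which has level $-2$. ∎

Let $\mathsf S'\subseteq\mathsf S$ be the subcomplex in which the type of $s$ is not in $X_T$, and put $\mathsf S_T=\mathsf S/\mathsf S'$.

**4.1.2. Proposition.** *The complex $\mathsf S_T(O,I;J)$ is pure.*

*Proof.* If $\eta,\varepsilon\notin T$, then $\mathsf S_T=0$.

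If $\varepsilon\in T$ and $\eta\notin T$, the allowed sinks are those of positive weight. Raising the weight of the sink by one is then an isomorphism of complexes $\mathsf S\to\mathsf S_T$. It raises the level by two, so Lemma 4.1.1 gives the claim.

Let $\eta\in T$. By Lemma 4.1.1 and the long exact sequence, it suffices to show that $H_l(\mathsf S')=0$ for $l\geq0$. Using Theorem 3.1.1, replace $\mathcal H_k$ with $\mathcal L_k$ in $\mathsf S'$. The level of an element is now the level of its sink. If $\varepsilon\in T$, all sinks in $\mathsf S'$ are unstable, and we are done.

If $\varepsilon\notin T$, there is also a top level $0$, spanned by the elements $s_{1,1,\emptyset}\otimes f$. We compute their differential. The term coming from $\Upsilon_2$ contains $D_0$, which is zero in $\mathcal L_k$. In a term coming from $\Upsilon_4$, conditions (a) and (b) force one bivalent vertex to be the sink, and the other to be the source of the substituted graph and to receive the input. By $(*)$ this graph is $\gamma$. Hence
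$$d(s_{1,1,\emptyset}\otimes f)=\lambda'\,s_{2,0,\emptyset}\otimes\kappa f,\qquad\lambda'\neq0.$$
Tensoring with $s_{2,0,\emptyset}$ over $\mathbb S_2$ is injective on skew elements. So this map is injective by Proposition 3.4.1. ∎

### 4.2. The sets $X_T$ give resolutions

Let $\mathsf G(O,I)$ be the complex of possibly disconnected graphs with output legs $O$, input legs $I$ and vertices of types in $X_T$, in which every component has a vertex and a leg. For $O=I=\emptyset$ it is spanned by the empty graph. The connected graphs form a direct summand, so it suffices to prove that $\mathsf G(O,I)$ is pure.

Let $\mathsf R(O,I;J)$ be the quotient of $\mathsf G(O,I\sqcup J)$ spanned by the graphs in which every vertex can be reached from a leg in $I$. Equivalently, every vertex has an incoming edge or a leg from $I$.

**Claim I.** *The complex $\mathsf R(O,I;J)$ is pure.*

The differential never decreases the number of sinks, so we filter by this number. In the graded complex, substitution into a sink produces exactly one sink, and substitution into any other vertex produces none. We may therefore number the sinks. Let $\mathsf R_q(O,I;J)$ be the resulting complex with $q$ numbered sinks. The graded pieces of $\mathsf R$ are the $\mathbb S_q$-coinvariants of the $\mathsf R_q$. We prove that $\mathsf R_q$ is pure by induction on $q$.

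Let $q=0$, and regard the legs in $J$ as parameters. Then $\mathsf R_0(O,I;J)$ is the direct summand of $\mathcal H_{|J|}(O,I)$ which is linear in each parameter and has no identity strands. It is pure by Theorem 3.1.1.

Let $q\geq1$, and let $B$ be the set of vertices from which the first sink can be reached, including that sink. In any term of the differential, the new set $B$ is contained in the preimage of the old one. Sizes of vertices are positive, and their sum is preserved by substitution. So the size of $B$ cannot increase, and it stays the same exactly when the new $B$ is the whole preimage. Filter by this size.

Every edge between $B$ and its complement leaves $B$. Cut these edges, and let $p$ be their number. The part on $B$ is a graph in $\mathsf S_T$. The other part is a graph in $\mathsf R_{q-1}$, with the cut edges counted among its $I$-legs. Conversely, any two such graphs can be glued.

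A substitution outside $B$ leaves $B$ unchanged, and contributes to the differential of $\mathsf R_{q-1}$. A substitution inside $B$ survives in the graded complex exactly when the result satisfies (a) and has types in $X_T$. So the graded complex is
$$\bigoplus\ \mathsf S_T(O_1\sqcup[p],I_1;J_1)\otimes_{\mathbb S_p}\mathsf R_{q-1}(O_2,I_2\sqcup[p];J_2),$$
where the sum runs over $p\geq0$ and all splittings of $O$, $I$ and $J$ into two parts. It is pure by Proposition 4.1.2 and the induction hypothesis.

**Claim II.** *The complex $\mathsf G(O,I)$ is pure.*

We use induction on the size, for all $\Upsilon$, $T$, $O$ and $I$ at once. In size zero there is only the empty graph. In positive size there is at least one leg. Reversing all arrows replaces $\Upsilon$ with another Kontsevich–Shoikhet element, and exchanges $\phi\leftrightarrow\eta$ and $c\leftrightarrow\varepsilon$. So we may assume $I\neq\emptyset$.

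Let $A$ be the set of vertices which can be reached from $I$. As above, the size of $A$ cannot increase under the differential, and we filter by it. Every edge between $A$ and its complement enters $A$. After these edges are cut, each component of the complement has an output leg and no input legs.

A substitution outside $A$ leaves $A$ unchanged. A substitution inside $A$ survives exactly when all the new vertices can still be reached from $I$. So the graded complex is
$$\bigoplus_{p\geq0,\ O=O_1\sqcup O_2}\mathsf R(O_1,I;[p])\otimes_{\mathbb S_p}\mathsf G(O_2\sqcup[p],\emptyset).$$
The first factor is pure by Claim I. Since $A\neq\emptyset$, the second factor occurs only in smaller sizes, and is pure by induction. This proves Claim II and the "if" part of the Main Theorem.

### 4.3. No other set gives a resolution

Let $X$ be admissible, and put $T=X\cap\{\phi,\eta,c,\varepsilon\}$. If the differential of a corolla has a non-zero term with all vertices in $X$, then that corolla is in $X$ by admissibility.

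Suppose $(m,0,a)\in X$. Attach to its outputs the vertex $\delta$, or the vertex $(1,1,1)$, or, if $m\geq2$, the vertices $2,3,4$ of $\gamma$ with an output leg on $4$. The resulting graphs have no automorphisms. They occur with non-zero coefficients in the differentials of
$$(m+1,0,a),\qquad(m,0,a+1),\qquad(m-1,0,a+1)$$
respectively, so these types lie in $X$.

Starting from $\phi$, these three moves produce all stable source types except $c$. Starting from $c$, they produce all source types of positive weight. The same argument applies to sinks. Hence $X\supseteq X_T$.

Suppose $X\neq X_T$. By symmetry we may assume that $X\setminus X_T$ contains a source type, and we let $t$ be one of minimal size. Its level is positive by the definition of $T$. It follows that $\phi\notin T$.

Every term of $dt$ contains a source of smaller size and no greater weight. By minimality, this source must lie in $X_T$. If $c\notin T$, then $X_T$ contains no sources. If $c\in T$, then $t$ has weight zero, while all sources in $X_T$ have positive weight. In both cases $dt=0$.

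Since $d$ is decomposable, $t$ is not a boundary. So $\mathcal Holieb^\diamond_X$ has homology in a positive level. This completes the proof of the Main Theorem. ∎

## 5. Involutive quasi- and pseudo-Lie bialgebras

### 5.1. The even complexes

In the even case the corolla $(m,n,a)$ has degree $3-m-n-2a$, and is skew in both inputs and outputs. The differential is that of [CMW, §2.3], with sources and sinks allowed. It splits a vertex into two vertices joined by $j+1$ parallel edges and lowers the weight by $j$. It squares to zero by the associativity of the normally ordered product.

The level, stability, admissibility and the sets $X_T$ are defined as before. Let $\mathcal Lieb^{\diamond,ev}_T$ denote the level zero homology for $X=X_T$. It is a quadratic properad.

For $T=\emptyset$ it governs involutive Lie bialgebras. For $T=\{\phi\}$ it governs Drinfeld's quasi-Lie bialgebras subject to
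$$\mu\delta=0,\qquad(1-(12))(\mu\otimes1)\phi=0.$$
We call these *involutive quasi-Lie bialgebras*. The set $T=\{\phi,\eta\}$ gives *involutive pseudo-Lie bialgebras*.

### 5.2. Theorem

*The Main Theorem and Theorem 3.1.1 hold in the even case. In particular, all sixteen properads $\mathcal Lieb^{\diamond,ev}_T$ are Koszul.*

*Proof.* Define the size of a vertex to be $m+n+2a-2$. The differential again preserves the size and lowers the level by one. After a degree shift, signs are fixed by an ordering of the vertices, so edges can be cut and reversed as before.

The role of $\gamma$ is played by the double edge, so that $\theta=\mu\delta$ and $\kappa=\delta$. In §4.3, the third move attaches $\mu$ to two outputs. Two further changes are needed.

1. In §3.3, take $\Delta$ coassociative of degree $0$ and $\delta=\Delta-\Delta^{op}$. Then $\theta=2[x_1,x_2]$. The letter $u_i$ contains the two indices $i,i+1$, and the Lie element in (4) becomes $[x_i,x_{i+1}]$. Lemma A.1 covers this case too.

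2. In §3.4, take the $e_{ij}$ in degree $0$, omit the signs in $\Delta$, and lengthen the last block by one. For $w=f(b_1,\dots,b_{n-1},e_{h,N+1})$ we get $(1\otimes\rho)\delta w=\partial w=f_{\mathbf N}$. Let $\psi$ kill the letters of index $N+1$ and fix the others. Then $(\psi\otimes\rho)\big((\delta f)_{\mathbf N^+}\big)=f_{\mathbf N}$ and $\psi(\mathfrak I_{\mathbf N^+})\subseteq\mathfrak I_{\mathbf N}$, so injectivity follows from (5).

The rest of §§3–4 is unchanged.

The differential is now quadratic, so each resolution is the cobar construction of a coproperad graded by size. The level is the size minus the number of vertices, that is, the syzygy degree. Purity is therefore the Koszul property. ∎

## Appendix A

**A.1. Lemma.** *The dg Lie algebra $\mathfrak L_{\mathbf N}$ is pure, in both the odd and the even case.*

*Proof.* By the Poincaré–Birkhoff–Witt theorem, $\mathfrak L_{\mathbf N}$ is a direct summand of its enveloping algebra as a complex. So it suffices to treat the free associative algebra on the same letters.

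Put $r=3$ in the odd case and $r=2$ in the even case. Following [KMW], choose a total order on the indices in which the multiples of $r$ exceed all other indices. Order the letters $D_Kx_i$ first by index, and then by a total order on the sets $K$ which refines inclusion. Order words of equal length lexicographically.

Exactly one of the $r$ indices contained in $u_i$ is divisible by $r$. In
$$[[x_i,x_{i+2}],x_{i+1}]=x_ix_{i+2}x_{i+1}-x_{i+2}x_ix_{i+1}-x_{i+1}x_ix_{i+2}+x_{i+1}x_{i+2}x_i$$
every letter begins some word, and the same is true of $[x_i,x_{i+1}]$. So the largest word $w_{i,K}$ in $d(D_Ku_i)$ begins with the index divisible by $r$, and its first letter carries all of $D_K$. Its other indices are not divisible by $r$. Hence the words $w_{i,K}$ are distinct, and no two occurrences of them in a word can overlap.

Filter monomials by the word obtained on replacing each $D_Ku_i$ with $w_{i,K}$. This filtration is finite for each length of that word. The graded differential sends $D_Ku_i$ to $\pm w_{i,K}$.

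If a word has $q$ occurrences of the $w_{i,K}$, its graded piece is a tensor product of $q$ acyclic two-term complexes. So only the words with $q=0$ contribute to the homology, and they lie in level $0$. ∎
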